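# A short proof of the super Kac–Weisfeiler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the super Kac–Weisfeiler theorem for basic classical Lie superalgebras, for all $p$-characters and in Zhao's range of characteristics. We rescale the operators on a module by powers of a variable $t$ and reduce a stable lattice modulo $t$. The result is a module of the same dimension over a Weyl–Clifford algebra, where the divisibility is evident. We also show that one case of the published statement is false: for $D(2,1;\alpha)$ one must assume $\alpha\in\mathbb F_p$.

## 1. Introduction

Let $K$ be algebraically closed of characteristic $p>2$. Lie superalgebras and their modules are finite-dimensional and $\mathbb Z/2$-graded.

Let $\mathfrak g$ be a restricted Lie superalgebra and let $\chi\in\mathfrak g_{\bar0}^*$, extended by zero on $\mathfrak g_{\bar1}$. A $U_\chi(\mathfrak g)$-module is a $\mathfrak g$-module on which $x^p-x^{[p]}=\chi(x)^p$ for all even $x$. Let $d_0$ and $d_1$ be the ranks of the form $\chi([x,y])$ on $\mathfrak g_{\bar0}$ and $\mathfrak g_{\bar1}$, and put
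$$\kappa(\mathfrak g,\chi)=p^{d_0/2}\,2^{\lceil d_1/2\rceil}.$$
Here $\lceil\cdot\rceil$ rounds up; it is written $\lfloor\cdot\rfloor$ in [WZ, Z].

**Theorem 1.** *Let $\mathfrak g$, with its natural $p$-map, be one of the following:*

- *$\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $p\nmid m-n$, $\mathfrak{osp}(m|2n)$, or $F(4)$, where $p>2$;*
- *$G(3)$, or $D(2,1;\alpha)$ with $\alpha\in\mathbb F_p\setminus\{0,-1\}$, where $p>3$.*

*Then, for every $\chi$, the dimension of every $U_\chi(\mathfrak g)$-module is divisible by $\kappa(\mathfrak g,\chi)$.*

This is Zhao's main theorem [Z, Theorem 3.5], apart from the condition $\alpha\in\mathbb F_p$. Wang and Zhao [WZ] allow every $\alpha\in K\setminus\{0,-1\}$, and [Z] adds no restriction. The statement fails for every parameter we have omitted.

**Theorem 2.** *Let $p>3$ and $\mathfrak g=D(2,1;\alpha)$ with $\alpha\notin\mathbb F_p$. There is a semisimple $\chi$ with $d_1=8$ and a $U_\chi(\mathfrak g)$-module of dimension $8p^3$. Divisibility by $\kappa(\mathfrak g,\chi)$ still holds for nilpotent $\chi$, and divisibility by $p^{d_0/2}$ holds for all $\chi$.*

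### Previous proofs

For Lie algebras of reductive groups, the theorem was conjectured by Kac and Weisfeiler [KW] and proved by Premet [P] using support varieties. Other proofs are due to Premet and Skryabin [PS] and to Skryabin [S]. Tikaradze [T] extended the method of [PS] to filtered algebras. Shi's recent results on restricted Lie algebras of dimension less than $p$ [Sh] use Premet's theorem as an input.

I know of two proofs of the super theorem.

- Wang and Zhao [WZ] construct, type by type, a grading in which the centralizer of a nilpotent element has no negative part. They then prove freeness over a nilpotent subalgebra, with an extra argument for odd $d_1$. They need $p>15$ for $F(4)$ and $G(3)$.
- Zhao [Z] lowers the bounds on $p$ by following [PS]. He uses a projective family of superalgebras, Grassmann bundles of invariant ideals, the classification of $\mathfrak g$-simple commutative superalgebras, an imprimitivity theorem, and associated cones.

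Both arguments treat nilpotent $\chi$, and both pass to general $\chi$ through the Morita equivalence of [WZ, Theorem 5.2].

### What is new

The main simplification is Proposition 4, which replaces either argument for nilpotent $\chi$ by two identities and a lattice. The idea of sending $\chi$ to infinity comes from [PS], but we degenerate the module itself instead of its annihilator. The exponents are a shift of the Kazhdan grading, and the Weyl algebra that appears is familiar from the work of Premet and Losev on finite $W$-algebras.

We also do without the Morita theorem. Proposition 5 proves directly the one consequence of it that we need. Passing through a chain of Borel subalgebras is an idea from [FP, WZ]. Here the chain is a straight line, and the proof ends with a degree count.

The main proof occupies §§2–4. It uses only the PBW theorem, the matrix structure of Clifford algebras, and the structure theory listed in §3. Section 5 treats $F(4)$ for $p=3$, where the invariant form assumed in [Z] does not exist. Section 6 proves Theorem 2, and §7 recovers Zhao's criterion for general restricted Lie superalgebras.

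## 2. Contraction to a Weyl–Clifford algebra

In this section $\mathfrak a$ is any restricted Lie superalgebra. Brackets of operators are supercommutators.

**Lemma 3.** *Let $\eta\in\mathfrak a_{\bar0}^*$ and let $V$ be a finite-dimensional superspace. Suppose that $y:\mathfrak a\to\operatorname{End}V$ is an even linear map with $[y(x),y(z)]=\eta([x,z])$ for all $x,z$. Then $\kappa(\mathfrak a,\eta)$ divides $\dim V$.*

*Proof.* Let $d_0=2r$ and $d_1$ be the ranks attached to $\eta$.

A symplectic basis makes $V$ a module over the $r$-th Weyl algebra. On a composition factor, the $p$-th powers of the generators are scalars, and after shifting the generators by scalars they vanish. The resulting quotient algebra is spanned by $p^{2r}$ monomials and acts irreducibly on $K[u_1,\dots,u_r]/(u_1^p,\dots,u_r^p)$. So it is $\mathrm{Mat}_{p^r}(K)$, and $p^r\mid\dim V$.

The odd part supplies $d_1$ anticommuting operators with square $1$, and the parity operator of $V$ is one more. Any $2\lceil d_1/2\rceil$ of these make $V$ a module over a Clifford algebra isomorphic to $\mathrm{Mat}_{2^{\lceil d_1/2\rceil}}(K)$. Since $p$ is odd, the lemma follows. ∎

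**Proposition 4.** *Let $\mathfrak a=\bigoplus_{i\in\mathbb Z}\mathfrak a(i)$ be a grading of the Lie superalgebra with $\mathfrak a(i)_{\bar0}^{[p]}\subseteq\mathfrak a(pi)$. Let $k>0$, and suppose that $\chi\in\mathfrak a_{\bar0}^*$ vanishes on $\mathfrak a(i)$ for all $i>k$. Let $\eta$ agree with $\chi$ on $\mathfrak a(k)$ and vanish in the other degrees. Then $\kappa(\mathfrak a,\eta)$ divides the dimension of every $U_\chi(\mathfrak a)$-module $M$.*

*Proof.* For $x\in\mathfrak a(i)$ define an operator on $M[t,t^{-1}]$ by
$$y(x)=t^{\,k-2i}\bigl(x-\chi(x)\bigr),$$
and extend linearly in $x$. For $x\in\mathfrak a(i)$ and $z\in\mathfrak a(j)$ we have
$$[y(x),y(z)]=t^k\,y([x,z])+t^{2(k-i-j)}\chi([x,z]).\tag{1}$$
If $x$ is even, then $(x-\chi(x))^p=x^{[p]}$ on $M$, so
$$y(x)^p=t^{(p-1)k}\,y(x^{[p]})+t^{\,pk-2pi}\chi(x^{[p]}).\tag{2}$$
The last term of (1) vanishes unless $i+j\le k$, and the last term of (2) vanishes unless $pi\le k$. Hence all coefficients in (1) and (2) lie in $K[t]$.

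Let $A$ be the $K[t]$-algebra generated by the $y(x)$, and fix a homogeneous basis of $\mathfrak a$. By (1), (2) and induction on length, $A$ is spanned over $K[t]$ by the ordered monomials with exponents less than $p$ on even basis vectors and less than $2$ on odd ones. There are finitely many such monomials.

Thus $\Lambda=AM$ is a finitely generated $K[t]$-module with
$$M[t]\subseteq\Lambda\subseteq M[t,t^{-1}].$$
It is therefore free of rank $\dim M$, and $\Lambda/t\Lambda$ is a superspace of dimension $\dim M$. On this superspace, (1) reads $[y(x),y(z)]=\eta([x,z])$. Apply Lemma 3. ∎

## 3. Structure theory

Let $\mathfrak g$ be as in Theorem 1, leaving aside $F(4)$ with $p=3$. We use four properties of $\mathfrak g$.

**(S1)** We have $\mathfrak g_{\bar0}=\operatorname{Lie}G$ for a connected reductive group $G$. This group acts rationally on $\mathfrak g$ by automorphisms extending $\operatorname{Ad}$, with differential $\operatorname{ad}$. There is a nondegenerate even supersymmetric form $(\ ,\ )$ on $\mathfrak g$, invariant under $G$ and $\mathfrak g$.

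**(S2)** For a maximal torus $T$ with Lie algebra $\mathfrak h$, we have $\mathfrak g=\mathfrak h\oplus\bigoplus_{\beta\in\Delta}\mathfrak g_\beta$, where $\Delta=-\Delta\subset X(T)\setminus\{0\}$ and $\dim\mathfrak g_\beta=1$. A ray that meets $\Delta$ meets it in a set $\{\beta\}$ or $\{\beta,2\beta\}$, and we call this $\beta$ *indivisible*. In the second case $\beta$ is odd and $\mathfrak g_{\pm\beta}$ generate $\mathfrak{osp}(1|2)$.

**(S3)** For each root $\beta$ there are nonzero $X\in\mathfrak g_\beta$ and $Y\in\mathfrak g_{-\beta}$ such that $H=[X,Y]$ satisfies $H^{[p]}=H$.

**(S4)** For each $s\in\mathfrak h$ there is a linear function $\theta:X(T)\otimes\mathbb R\to\mathbb R$ such that $\theta(\beta)=0\iff\beta(s)=0$ for all $\beta\in\Delta$. Here $\beta(s)$ is the value of the differential of $\beta$.

Properties (S1) and (S2) are part of the standard description of these algebras; see [WZ, §2] and [CSW]. Property (S3) holds because $\mathfrak g$ and its root decomposition are defined over $\mathbb F_p$, with $T$ split: take $X$ and $Y$ over $\mathbb F_p$. This is the only use of the condition $\alpha\in\mathbb F_p$.

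*Verification of (S4).* For $\mathfrak{gl}$ and $\mathfrak{osp}$, every root has the form $\pm e_i\pm e_j$, $\pm e_i$ or $\pm2e_i$, for independent characters $e_i$. Choose an injection $f$ of the finite set $\{0,\pm e_i(s)\}$ into $\mathbb R$ with $f(-c)=-f(c)$, and put $\theta(e_i)=f(e_i(s))$. For $\mathfrak{sl}(m|n)$, do this in $\mathfrak{gl}(m|n)$, which has the same root lattice because $m\ne n$.

For the exceptional types, where $p>3$, let $\Sigma$ be a maximal linearly independent set of roots vanishing on $s$. Extend it to a basis $\Sigma'\subseteq\Delta$ of $\mathbb Q\Delta$. Hadamard's inequality shows that $\nu=[\mathbb Z\Delta:\mathbb Z\Sigma']$ is prime to $p$:

- For $D(2,1;\alpha)$ the roots are $\pm2e_i$ and $\pm e_1\pm e_2\pm e_3$. The lattice $\mathbb Z\Delta$ has covolume $4$, so $\nu\le 2$.
- For $F(4)$ the roots are $\pm e_i\pm e_j$ ($i<j\le3$), $\pm e_i$ ($i\le4$) and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$, and the covolume is $\frac12$. If $\Sigma'$ has at most two long roots, then $|\det\Sigma'|\le2$. The same holds if it has three, since their $3\times3$ determinant is an integer of absolute value at most $2\sqrt2$. So $\nu\le4$.
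- For $G(3)$ we have $\mathbb Z\Delta=\mathbb Z\delta\oplus Q$, where $Q$ is the root lattice of $G_2$ with short roots of length $1$. The roots are those of $G_2$, $\pm2\delta$, and $\pm\delta+a$ with $a$ short or zero. Eliminating the $\delta$-coordinate shows that $\nu$ is once or twice $[Q:\mathbb Za+\mathbb Zb]$ for some $a,b\in Q$ of length at most $2$. This index is at most $4/(\sqrt3/2)<5$.

If $\beta\in\Delta\cap\mathbb Q\Sigma$, then $\nu\beta\in\mathbb Z\Sigma$, and hence $\beta(s)=0$. So a generic $\theta$ vanishing on $\Sigma$ works. ∎

We also use two standard facts about connected reductive groups.

**(R1)** Every $x\in\operatorname{Lie}G$ has a Jordan decomposition $x=s+e$, and $s$ is conjugate into $\mathfrak h$. The group $C_G(s)^\circ$ is reductive, and its Lie algebra is the centralizer of $s$ in $\operatorname{Lie}G$ [B, 4.4, 9.1, 11.8, 13.19].

**(R2)** A connected reductive group $L$ has finitely many nilpotent orbits in its Lie algebra [J, 2.8]. Zhao's proof uses the same fact.

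By (R2), for each nilpotent $e\in\operatorname{Lie}L$ there are a cocharacter $\tau$ of $L$ and an integer $k>0$ with
$$\operatorname{Ad}\tau(c)\,e=c^ke\qquad(c\in K^\times).\tag{3}$$
This is trivial for $e=0$. Otherwise infinitely many multiples of $e$ lie in one orbit. The stabilizer of the line $Ke$ then acts on it by a character with infinite image, and such a character is nontrivial on a maximal torus of the stabilizer.

## 4. Proof of Theorem 1 under (S1)–(S4)

Write $\chi=(s+e,\,\cdot\,)$, where $s+e$ is a Jordan decomposition. Conjugating by $G$, we may assume $s\in\mathfrak h$. Choose $\tau$ as in (3) for $L=C_G(s)^\circ$. Conjugating by $L$, we may assume that $\tau$ takes values in $T$.

Choose $\theta$ by (S4), and decompose
$$\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$$
according to the sign of $\theta$. Thus $\mathfrak l$ is the centralizer of $s$. The element $e$ is a sum of root vectors of $\mathfrak l$ of $\tau$-weight $k$. Hence, for $\beta\in\Delta$,
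$$\chi(\mathfrak g_\beta)=0\quad\text{unless }\theta(\beta)=0\text{ and }\langle\beta,\tau\rangle=-k.\tag{4}$$

**Proposition 5.** *For every simple $U_\chi(\mathfrak g)$-module $M$ there is a $U_\chi(\mathfrak l)$-module $N$ with*
$$\dim M=p^{\dim\mathfrak u_{\bar0}}\,2^{\dim\mathfrak u_{\bar1}}\dim N.$$

*Proof.* Choose a linear function $\gamma$ on $X(T)\otimes\mathbb R$ so close to $\tau$ that $\gamma(\beta)<0$ for all roots with $\langle\beta,\tau\rangle<0$. Avoiding finitely many hyperplanes, we may also assume that $\gamma$ vanishes on no root and that non-proportional roots of $\mathfrak u$ have different ratios $\gamma(\beta)/\theta(\beta)$. For $r\in\mathbb R$ put
$$\mathfrak n_r=\bigoplus_{\gamma(\beta)+r\theta(\beta)>0}\mathfrak g_\beta .$$
By (4), $\chi$ vanishes on $\mathfrak u$ and on each $\mathfrak n_r$. Their reduced enveloping algebras are therefore finite-dimensional and generated in positive degrees. So each of these subalgebras kills a nonzero vector in every nonzero module over its reduced enveloping algebra.

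Let $N$ be a simple $\mathfrak l$-submodule of the space of invariants $M^{\mathfrak u}$. Then $M$ is a quotient of
$$I=U_\chi(\mathfrak g)\otimes_{U_\chi(\mathfrak l\oplus\mathfrak u)}N\cong U_0(\mathfrak u^-)\otimes N,$$
which has the stated dimension. It suffices to prove $I^{\mathfrak u}=N$. Indeed, every nonzero submodule of $I$ then meets $N$ and so equals $I$, which gives $I\cong M$.

For an indivisible root $\beta$ of $\mathfrak u$, put
$$m_\beta=\begin{cases}p&\beta\text{ even},\\ 2&\beta\text{ odd and }2\beta\notin\Delta,\\ 2p&\beta\text{ odd and }2\beta\in\Delta.\end{cases}$$
The module $I$ is graded by $\theta$, with degree-zero part $N$. By PBW its degrees lie in $[-D,0]$, where $D=\sum(m_\beta-1)\theta(\beta)$, summed over these roots.

The space $I^{\mathfrak u}$ is a graded $\mathfrak l$-module. Suppose its component of degree $d$ is nonzero. For $r\gg0$ we have $\mathfrak n_r\subseteq\mathfrak l\oplus\mathfrak u$, so this component contains an $\mathfrak h$-eigenvector $v\ne0$ killed by $\mathfrak n_r$. We will produce a nonzero vector of degree $d-D$, which forces $d=0$.

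Let $r$ decrease from $+\infty$ to $-\infty$. The algebra $\mathfrak n_r$ changes once for each indivisible root $\beta$ of $\mathfrak u$, at $r_0=-\gamma(\beta)/\theta(\beta)$. There it passes from
$$\mathfrak n_{r_0}+\mathfrak g_\beta+\mathfrak g_{2\beta}\qquad\text{to}\qquad\mathfrak n_{r_0}+\mathfrak g_{-\beta}+\mathfrak g_{-2\beta}.$$
Take $X,Y,H$ as in (S3), put $m=m_\beta$, and replace $v$ by the $\mathfrak h$-eigenvector $v'=Y^{m-1}v$.

*The new algebra kills $v'$.* The element $Y$ normalizes $\mathfrak n_{r_0}$, so $\mathfrak n_{r_0}$ kills every $Y^jv$. By (4), $Y^m=0$ in $U_\chi(\mathfrak g)$. Finally, if $2\beta$ is a root, then $Y^2$ spans $\mathfrak g_{-2\beta}$.

*The vector $v'$ is nonzero.* Write $Hv=av$ and $b=\beta(H)$. Since $H^{[p]}=H$, we have $b\in\mathbb F_p$ and
$$a^p-a=\chi(H)^p=\bigl(\beta(s)\,(X,Y)\bigr)^p\neq0.$$
So $a\notin\mathbb F_p$. By induction, $XY^jv=c_jY^{j-1}v$, where
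$$c_j=j\bigl(a-\tfrac{j-1}{2}\,b\bigr)\quad(\beta\text{ even}),\qquad c_{2i+1}=a-ib,\quad c_{2i}=-ib\quad(\beta\text{ odd}).$$
When $m=2p$ we have $b\neq0$, because $X$ and $Y$ generate $\mathfrak{osp}(1|2)$. In all three cases, therefore, $c_j\ne0$ for $0<j<m$. Hence $X^{m-1}v'$ is a nonzero multiple of $v$.

Each step lowers the degree by $(m_\beta-1)\theta(\beta)$. After the last step we have a nonzero vector of degree $d-D$, as required. ∎

**End of the proof.** We may assume that $M$ is simple. Take $N$ as in Proposition 5. Let $\mathfrak l(i)$ be the subspace of $\mathfrak l$ on which $\tau(c)$ acts by $c^{-i}$. On $\mathfrak l$, the form $(s,\cdot)$ is supported in degree $0$, and $\eta=(e,\cdot)$ is supported in degree $k$. By Proposition 4, $\kappa(\mathfrak l,\eta)$ divides $\dim N$.

Since $\chi([x,z])=([s+e,x],z)$, the number $d_i$ is the rank of $\operatorname{ad}(s+e)$ on $\mathfrak g_{\bar\imath}$. This operator is invertible on $\mathfrak u$ and on $\mathfrak u^-$, which are dual to each other. It equals $\operatorname{ad}e$ on $\mathfrak l$, where the form $(\ ,\ )$ is nondegenerate. Therefore
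$$\kappa(\mathfrak g,\chi)=p^{\dim\mathfrak u_{\bar0}}\,2^{\dim\mathfrak u_{\bar1}}\,\kappa(\mathfrak l,\eta),$$
and this divides $\dim M$. ∎

## 5. The remaining case: $F(4)$ with $p=3$

Here $\mathfrak g_{\bar0}=\mathfrak{sl}_2\oplus\mathfrak{so}_7$ and $\mathfrak g_{\bar1}=K^2\otimes S$, where $S$ is the spin module. Let $M$ be a $U_\chi(\mathfrak g)$-module.

The Lie algebra $\mathfrak g_{\bar0}$ satisfies (S1)–(S4), with the trace forms and the first argument for (S4). So §4 gives $3^{d_0/2}\mid\dim M$, and only the power of $2$ remains.

**The bracket.** Equivariance under $SL_2\times\mathrm{Spin}_7$ gives
$$[u\otimes x,\,w\otimes y]=\phi(x,y)\,uw+\langle u,w\rangle\,\mu(x,y).$$
Here $uw\in\operatorname{Sym}^2K^2\cong\mathfrak{sl}_2$, $\langle\ ,\ \rangle$ is the symplectic form, $\phi$ is an invariant form on $S$, and $\mu:\Lambda^2S\to\mathfrak{so}_7$ is equivariant. Let $u_\pm$ be a weight basis of $K^2$ with $\langle u_+,u_-\rangle=1$. Let $v_\pm\in S$ be weight vectors of weights $\pm\omega$, where $\omega=\frac12(e_1+e_2+e_3)$.

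The element $z_0=\mu(v_+,v_-)$ lies in the Cartan subalgebra of $\mathfrak{so}_7$. The root vectors for $e_i-e_j$ kill $v_\pm$, so they commute with $z_0$. Hence $e_1(z_0)=e_2(z_0)=e_3(z_0)$. It follows that $z_0^{[3]}\in Kz_0$ and, because $p=3$, that $\omega(z_0)=0$.

Put $X=u_+\otimes v_+$ and $Y=u_-\otimes v_-$. By weights $[X,X]=0$, so $[[X,Y],X]=0$. Since $\omega(z_0)=0$, this forces $\phi(v_+,v_-)=0$. Then $v_+$ lies in the radical of $\phi$, and $\phi=0$ because $S$ is simple. In particular $[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]\subseteq\mathfrak{so}_7$, so every even invariant form vanishes on $\mathfrak g_{\bar1}=[\mathfrak{sl}_2,\mathfrak g_{\bar1}]$.

**Claim.** *Every $z=\mu(x,y)$ satisfies $z^{[3]}\in Kz$.*

We may assume that $x,y$ span a plane. Linear dependence of $z$ and $z^{[3]}$ is a closed, $\mathrm{Spin}_7$-invariant condition on this plane, and it holds for $P=Kv_+\oplus Kv_-$. The six root vectors for $-e_i$ and $-e_i-e_j$ kill $v_-$ and send $v_+$ to a basis of $S/P$. Their opposites do the same with $v_\pm$ exchanged. So $\mathfrak{so}_7\to\operatorname{Hom}(P,S/P)$ is onto, and the orbit of $P$ is dense in the Grassmannian. This proves the claim.

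**The power of 2.** Let $V\subseteq S$ be a complement to the radical of $\chi\circ\mu$, and let $r=\dim V$. Then $d_1=2r$, and we may assume $r>0$.

Given $0\ne x\in V$, choose $y$ such that $z=\mu(x,y)$ has $\chi(z)\neq0$. By the claim, $z^3-cz=\chi(z)^3$ on $M$ for some $c\in K$, so $z$ is invertible on $M$. The operators $X=u_+\otimes x$ and $Y=u_-\otimes y$ satisfy $X^2=0$ and $XY+YX=z$. Thus $z$ commutes with $X$, and $\ker X=\operatorname{im}X$.

We finish with a standard argument from the theory of rank varieties (compare [AAH]). On $\mathbb P(V)$ the operators $X$ define a map $M\otimes\mathcal O\to M\otimes\mathcal O(1)$ of constant rank. If $\mathcal Z$ is its kernel bundle, then its image is $\mathcal Z(1)$. So, with $\zeta=[\mathcal O(1)]$,
$$\dim M=(1+\zeta)[\mathcal Z]\quad\text{in}\quad K_0(\mathbb P^{r-1})=\mathbb Z[\zeta]/(1-\zeta)^r.$$
Setting $\zeta=-1$ gives $2^r\mid\dim M$. This completes the proof of Theorem 1. ∎

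## 6. Proof of Theorem 2

Properties (S1), (S2) and (S4) hold for every $\alpha$. Property (S3) was used only for roots of $\mathfrak u$, and $\mathfrak u=0$ when $\chi$ is nilpotent. So §4 proves the nilpotent case. Applied to $\mathfrak g_{\bar0}=\mathfrak{sl}_2^{\oplus3}$, it gives divisibility by $p^{d_0/2}$ for all $\chi$.

For the counterexample, let $h_1,h_2,h_3$ be the standard coroots of the three copies of $\mathfrak{sl}_2$. For an odd root $\beta=\pm e_1\pm e_2\pm e_3$, the line $[\mathfrak g_\beta,\mathfrak g_{-\beta}]$ is spanned by
$$H_\beta=\pm(-1-\alpha)h_1\pm h_2\pm\alpha h_3,$$
with the same signs. Define $\lambda\in\mathfrak h^*$ by
$$\lambda(h_1)=0,\qquad\lambda(h_2)=\alpha,\qquad\lambda(h_3)=-1.$$
Let $\chi$ vanish on the root spaces and satisfy $\chi(h_i)^p=\lambda(h_i)^p-\lambda(h_i)$. Then $\chi(h_1)=\chi(h_3)=0$, while $\chi(h_2)\ne0$ because $\alpha\notin\mathbb F_p$. So $\chi(H_\beta)\ne0$ for all eight odd roots, and $d_1=8$.

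On the other hand, $\lambda(H_{\beta_0})=0$ for $\beta_0=e_1+e_2+e_3$. Let $\theta$ take the values $1,2,-3$ on $e_1,e_2,e_3$. It vanishes on the roots $\pm\beta_0$ and on no others. Hence the restricted subalgebra
$$\mathfrak q=\mathfrak h\oplus\bigoplus_{\theta(\beta)\ge0}\mathfrak g_\beta$$
has codimension $3|3$, and $[\mathfrak q,\mathfrak q]$ lies in the sum of $KH_{\beta_0}$ and the root spaces. So $\lambda$, extended by zero on the root spaces, defines a one-dimensional $U_\chi(\mathfrak q)$-module. The induced $U_\chi(\mathfrak g)$-module has dimension $8p^3$, which is not divisible by $2^{d_1/2}=16$. ∎

## 7. General restricted Lie superalgebras

The contraction also gives Zhao's general criterion [Z, Theorem 3.2]. Let $\Gamma$ be the automorphism group of a restricted Lie superalgebra $\mathfrak a$, and embed $\mathfrak a_{\bar0}^*$ in $\mathbb P(\mathfrak a_{\bar0}^*\oplus K)$ by $\chi\mapsto(\chi:1)$.

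**Proposition 6.** *If $(\xi:0)$ lies in the closure of $\Gamma\chi$, then $\kappa(\mathfrak a,\xi)$ divides the dimension of every $U_\chi(\mathfrak a)$-module $M$. In particular, if $K^\times\chi\subseteq\Gamma\chi$, then $\kappa(\mathfrak a,\chi)$ does.*

*Proof.* Approach $(\xi:0)$ along a curve in $\Gamma$, and replace its local parameter by $t^2$. This gives $g\in\Gamma(K((t)))$, $k>0$ and $c\ne0$ such that $t^{2k}\,\chi\circ g$ has coefficients in $K[[t]]$ and reduces to $c\xi$. On $M\otimes K((t))$ put $y(x)=t^k\bigl(gx-\chi(gx)\bigr)$. Then (1) and (2) hold with last terms $t^{2k}\chi(g[x,z])$ and $t^{pk}\chi(gx^{[p]})$. The proof of Proposition 4 now applies over $K[[t]]$, with $\eta=c\xi$. ∎

Zhao states the criterion with automorphisms of $\mathfrak a_{\bar0}$ alone, but they must extend to $\mathfrak a$. For example, let $\mathfrak a_{\bar0}=Kz\oplus Kw$ be central with $z^{[p]}=w$ and $w^{[p]}=0$, and let $\mathfrak a_{\bar1}=Kx$ with $[x,x]=z$. Take $\chi(z)=1$ and $\chi(w)=-1$, so that $d_1=1$. All nonzero multiples of $\chi$ are conjugate under the automorphisms $z\mapsto cz+c'w$, $w\mapsto c^pw$ of $\mathfrak a_{\bar0}$. Yet $x,z\mapsto0$, $w\mapsto-1$ defines a one-dimensional $U_\chi(\mathfrak a)$-module.
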